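\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\clc}{{\rm cl}^{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\begin{document}

\title{\bf Closures and reductions for hamiltonicity:\\ a conjecture of Catlin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\small\noindent{\bf Abstract:} The closures of Ryj\'a\v{c}ek and \v{C}ada turn hamiltonicity of claw-free and claw-$o$-heavy graphs into a problem on closed trails, for which the main tool is Catlin's reduction method. Let $F(G)$ be the number of edges that must be added to a graph $G$ to obtain two edge-disjoint spanning trees. In 1996, Catlin, Han and Lai determined the reductions of the connected graphs with $F(G)\le 2$. Catlin conjectured that a 3-edge-connected graph with $F(G)\le 3$ is collapsible or reduces to the Petersen graph. We prove this conjecture. More generally, every reduced graph with $n$ vertices and at least $2n-5$ edges is 2-degenerate or the Petersen graph. The proof rests on a new criterion for collapsibility, obtained from a determinant in characteristic two. As an application, we characterize the non-hamiltonian 3-connected claw-$o$-heavy graphs whose core satisfies $F\le 3$, and we confirm the Matthews--Sumner conjecture for graphs with such a core.

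\smallskip
\noindent{\bf Keywords:} Closure, collapsible graph, reduced graph, Petersen graph, hamiltonian graph, claw-free graph, claw-$o$-heavy graph
\end{minipage}
\end{center}

\section{Introduction}\label{intro}

All graphs are finite and loopless. Parallel edges are allowed, except in claw-free and claw-$o$-heavy graphs. Undefined terms can be found in~\cite{BM}.

A graph $G$ is \emph{claw-free} if it has no induced $K_{1,3}$, and \emph{claw-$o$-heavy} if every induced $K_{1,3}$ contains two nonadjacent vertices with degree sum at least $|V(G)|$. The central open problem on these graphs is the conjecture of Matthews and Sumner~\cite{MS} that 4-connected claw-free graphs are hamiltonian. Most work on it starts from the closure of Ryj\'a\v{c}ek~\cite{Ry}, or from its extension by \v{C}ada, the \emph{$c$-closure}.

\begin{theorem}[\v{C}ada \cite{Ca}]\label{ThCa}
Every claw-$o$-heavy graph $G$ has a spanning supergraph $\clc(G)$ which is the line graph of a triangle-free simple graph, and which is hamiltonian if and only if $G$ is hamiltonian.
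\end{theorem}

Shang, Broersma, Zhang and Li~\cite{SBZL} described $\clc(G)$ under each of the pairs of heavy subgraph conditions that force a 2-connected graph to be hamiltonian. Those closures consist of cliques arranged in chains and rings, and a Hamilton cycle can be read off from the description. When only the claws are restricted, one needs a general method to find closed trails, because of the next theorem. A closed trail (possibly a single vertex) is \emph{dominating} if it contains an end of every edge.

\begin{theorem}[Harary and Nash-Williams \cite{HN}]\label{ThHN}
Let $H$ be a graph with at least three edges. Then the line graph $L(H)$ is hamiltonian if and only if $H$ has a dominating closed trail.
\end{theorem}

The standard method is due to Catlin~\cite{Cat88}. A graph $G$ is \emph{collapsible} if every set $T\subseteq V(G)$ of even size is the set of odd-degree vertices of some connected spanning subgraph of $G$. Taking $T=\emptyset$ shows that a collapsible graph has a spanning closed trail. The \emph{reduction} of $G$ is obtained by contracting all maximal collapsible subgraphs. A graph is \emph{reduced} if it has no collapsible subgraph on two or more vertices.

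Let $F(G)$ be the least number of edges whose addition to $G$ gives a graph with two edge-disjoint spanning trees. Graphs with $F(G)=0$ have spanning closed trails~\cite{Ja} and are even collapsible~\cite{Cat88}. Catlin~\cite{Cat88} settled the case $F(G)=1$, and the next case was settled in 1996.

\begin{theorem}[Catlin, Han and Lai \cite{CHL}]\label{ThCHL}
Let $G$ be a connected graph with $F(G)\le 2$. Then $G$ is collapsible, or its reduction is $K_2$ or $K_{2,t}$ for some $t\ge 1$.
\end{theorem}

None of these exceptions is 3-edge-connected. The obstruction that matters for 3-connected claw-free graphs, the Petersen graph, has $F=3$. Catlin conjectured that it is the only 3-edge-connected reduced graph with this value; we refer to the surveys~\cite{Cat92,LSY} for his conjectures in this area. The closest earlier results we know of have additional assumptions. Chen~\cite{Ch} treated graphs of order at most 11. Catlin and Lai~\cite{CL}, and Chen and Lai~\cite{ChL}, found a spanning closed trail or a contraction to the Petersen graph in 3-edge-connected graphs with at most 10 and at most 11 edge cuts of size three, respectively. We prove the conjecture in full.

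\begin{theorem}\label{ThMain}
Let $G$ be a 3-edge-connected graph with $F(G)\le 3$. Then $G$ is collapsible, or its reduction is the Petersen graph.
\end{theorem}

The main idea is that an edge with an end of degree three can compensate for one missing edge of the two spanning trees. We show that three such edges do so simultaneously if a certain determinant over the field with four elements is nonzero. In a smallest counterexample, a suitable choice of the three edges makes it nonzero.

Section~\ref{pre} collects the facts we need on reductions. In Section~\ref{matchings} we state our criterion for collapsibility, and in Section~\ref{proofs} we prove it and deduce Theorem~\ref{ThMain}. Section~\ref{structure} contains the consequences for reduced graphs and for claw-$o$-heavy graphs. These include a new case of the Matthews--Sumner conjecture. We do not settle that conjecture in general.

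\section{Some preliminaries}\label{pre}

For a nonempty set $X\subseteq V(G)$, let $e(X)$ be the number of edges of $G[X]$, let $d(X)$ be the number of edges with exactly one end in $X$, and put
\[
s(X)=2|X|-2-e(X).
\]
We write $s(G)$ for $s(V(G))$. If $X$ and $X'$ are disjoint and are joined by $m$ edges, then
\begin{equation}\label{eqsum}
s(X\cup X')=s(X)+s(X')+2-m.
\end{equation}
A vertex of degree three is called \emph{cubic}.

\subsection{Reductions and transversals}

\begin{theorem}[Catlin \cite{Cat88}]\label{ThCat}
(1) The triangle and all graphs with two edge-disjoint spanning trees are collapsible.\\
(2) If $H$ is a collapsible subgraph of $G$, then $G$ is collapsible (has a spanning closed trail) if and only if $G/H$ is collapsible (has a spanning closed trail).\\
(3) The reduction of a graph is reduced.
\end{theorem}

In particular, reduced graphs are simple and triangle-free. Their subgraphs are reduced as well.

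Let $C=abcda$ be an induced 4-cycle of $G$. The graph $G/\pi$ is obtained from $G-E(C)$ by identifying $a$ and $c$ to a vertex $x$, identifying $b$ and $d$ to a vertex $y$, and adding a new edge $xy$.

\begin{theorem}[Catlin \cite{Cat87}]\label{ThPi}
If $G/\pi$ is collapsible, then so is $G$.
\end{theorem}

We also use the deficiency form of Rado's theorem on independent transversals.

\begin{theorem}[Rado \cite{Ra}, Perfect \cite{Pe}]\label{ThRado}
Let $Z$ be a subspace of a finite-dimensional vector space, and let $(S_f:f\in E)$ be a finite family of nonempty finite sets of vectors. The largest dimension of a space spanned by $Z$ and one vector from each $S_f$ is
\[
\min_{A\subseteq E}\Big(\dim\big(Z+\langle S_f:f\in A\rangle\big)+|E\setminus A|\Big).
\]
\end{theorem}

\subsection{Some useful lemmas}

The first lemma is well known. We write $K_{2,0}$ for the edgeless graph on two vertices.

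\begin{lemma}\label{LeSmall}
(1) If $s(X)\ge 0$ for every nonempty $X\subseteq V(G)$, then $F(G)=s(G)$.\\
(2) Let $G$ be reduced and $|X|\ge 2$. Then $s(X)\ge1$. If $s(X)=1$, then $G[X]\cong K_2$. If $s(X)=2$, then $G[X]\cong K_{2,t}$ for some $t\ge0$.
\end{lemma}

\begin{proof}
(1) By the theorem of Nash-Williams~\cite{NW}, $E(G)$ can be partitioned into two forests. Extending both to spanning trees takes exactly $s(G)$ new edges, and fewer edges cannot suffice.

(2) Suppose that $X$ is minimal with $|X|\ge2$ and $s(X)\le0$. Keep exactly $2|X|-2$ edges of $G[X]$. By (1), they form two edge-disjoint spanning trees of $G[X]$, which is impossible in a reduced graph. Now let $s(X)\le2$. If $G[X]$ is connected, apply (1) and Theorem~\ref{ThCHL}. If it is disconnected, then (\ref{eqsum}) gives $G[X]\cong K_{2,0}$.
\end{proof}

\begin{lemma}\label{LeFour}
Let $G$ be a reduced graph with $s(G)=3$, and let $C=abcda$ be a 4-cycle of $G$. Suppose that $d(X)\ge3$ for every nonempty set $X$ disjoint from $V(C)$. Then $V(G)$ has a partition $A\cup B$ with $a,c\in A$ and $b,d\in B$ such that the edges of $C$ are the only edges between $A$ and $B$.
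\end{lemma}

\begin{proof}
The cycle $C$ is induced because $G$ is triangle-free. Let $X'$ be a nonempty set of vertices of $G/\pi$, and let $X$ be its preimage in $G$. If $X'$ contains none, one or both of $x,y$, then the value of $s(X')$ in $G/\pi$ is $s(X)$, $s(X)-2$ or $s(X)-1$, respectively. In the last two cases $X$ contains two nonadjacent vertices, so $s(X)\ge2$. Lemma~\ref{LeSmall} therefore gives $F(G/\pi)=2$.

Every edge cut of $G/\pi$ that avoids the new edge $xy$ has at least three edges. In particular, $G/\pi$ is connected. It is not collapsible, by Theorem~\ref{ThPi}, so its reduction is $K_2$ or $K_{2,t}$. In $K_{2,t}$, each edge is avoided by some edge cut of size at most two. Hence the reduction is $K_2$, and $xy$ is a bridge of $G/\pi$. Its two sides give $A$ and $B$.
\end{proof}

\section{Induced matchings and collapsibility}\label{matchings}

Let $G$ be a simple graph with $s(G)=3$. Suppose that the edges $t_1v_1,t_2v_2,t_3v_3$ form an induced matching, where $d(t_i)=3$ and $d(v_i)\ge2$. Put $M_i=\{t_i,v_i\}$ and $V_0=V(G)\setminus(M_1\cup M_2\cup M_3)$. Let $\mathbb F$ be the field with four elements.

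Let $\cP$ be a partition of $V_0$. We call it \emph{connected} if each class induces a connected subgraph. For $Y\in\cP$, let $d_i(Y)$ be the number of edges between $Y$ and $M_i$, and put
\[
r(Y)=s(Y)-\sum_{i:\,d_i(Y)>0}\big(d_i(Y)-1\big).
\]
An index $i$ is \emph{shared} if some class of $\cP$ is adjacent to both $t_i$ and $v_i$. Let $h(\cP)$ be the number of shared indices.

We regard the classes of $\cP$ as a basis of the vector space $\mathbb F^{\cP}$. Let $U_i(\cP)$ be the subspace spanned by the vectors $Y+Y'$ for which $Y$ and $Y'$ are both adjacent to $t_i$, or both adjacent to $v_i$. Finally, put
\[
j(\cP)=\dim\big(U_1(\cP)\cap U_2(\cP)\cap U_3(\cP)\big).
\]

\begin{theorem}\label{ThCriterion}
In the above setting, suppose that every connected partition $\cP$ of $V_0$ satisfies
\begin{equation}\label{eqHall}
\sum_{Y\in\cP}r(Y)+h(\cP)\ge j(\cP).
\end{equation}
Then $G$ is collapsible.
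\end{theorem}

The Petersen graph shows that the term $j(\cP)$ cannot be dropped. Subdivide each edge of $K_4$ once, and join the new vertices on opposite edges. The result is the Petersen graph, and the three added edges form an induced matching. For the partition of $V_0=V(K_4)$ into single vertices, the left side of (\ref{eqHall}) is zero. However, the sum of the four vertices lies in all three spaces $U_i(\cP)$.

Three known ideas lie behind the proof. Kaiser and Vr\'ana~\cite{KV} treated cubic vertices as hyperedges that can serve both connectivity and parity. Determinants in characteristic two were used for Hamilton cycles by Bj\"orklund~\cite{Bj}. The linear system we arrive at resembles those for parallel redrawings studied by Whiteley~\cite{Wh}. Our proof does not use results from these papers.

From Theorem~\ref{ThCriterion} we derive the following statement, which implies Theorem~\ref{ThMain}.

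\begin{theorem}\label{ThReduced}
The Petersen graph is the only reduced graph $G$ with $\delta(G)\ge3$ and $|E(G)|\ge 2|V(G)|-5$.
\end{theorem}

\section{Proofs of Theorems~\ref{ThCriterion}, \ref{ThReduced} and \ref{ThMain}}\label{proofs}

\subsection*{Proof of Theorem \ref{ThCriterion}.}

Let $\lambda_1,\lambda_2,\lambda_3$ be the three nonzero elements of $\mathbb F$, and let $E_0=E(G[V_0])$. Let $U$ be the space of vectors in $\mathbb F^{V_0}$ with coordinate sum zero. We write $U_i\subseteq U$ for the space $U_i(\cP)$ of the partition into single vertices. For $f=ab\in E_0$, put $u_f=a+b\in U$. Define
\[
Z=\sum_{i=1}^3\{(u,\lambda_iu):u\in U_i\}\subseteq U\oplus U .
\]
Exactly $d(v_i)+2$ edges meet $M_i$. Since $s(G)=3$, it follows that
\begin{equation}\label{eqcount}
|E_0|+\sum_{i=1}^3\big(d(v_i)-1\big)=2|V_0|-2=\dim(U\oplus U).
\end{equation}

\begin{claim}\label{ClSpan}
There are elements $\lambda_f\in\{\lambda_1,\lambda_2\}$, $f\in E_0$, such that $Z$ and the vectors $(u_f,\lambda_fu_f)$ span $U\oplus U$.
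\end{claim}

\begin{proof}
We apply Theorem~\ref{ThRado} with $S_f=\{(u_f,\lambda_1u_f),(u_f,\lambda_2u_f)\}$. Note that $S_f$ spans the same plane as $(u_f,0)$ and $(0,u_f)$. Let $A\subseteq E_0$, let $\cP$ be the partition of $V_0$ into the components of $(V_0,A)$, and let $p=|\cP|$. The quotient of $U\oplus U$ by $\langle S_f:f\in A\rangle$ is obtained by identifying the vertices within each class, and has dimension $2(p-1)$. Let $\overline Z$ be the image of $Z$ in this quotient. We have to show that $\dim\overline Z+|E_0\setminus A|\ge2(p-1)$.

The space $\overline Z$ is the image of $U_1(\cP)\oplus U_2(\cP)\oplus U_3(\cP)$ under the map
\[
(u_1,u_2,u_3)\mapsto(u_1+u_2+u_3,\ \lambda_1u_1+\lambda_2u_2+\lambda_3u_3).
\]
Its kernel consists of the triples $\big((\lambda_2+\lambda_3)u,(\lambda_1+\lambda_3)u,(\lambda_1+\lambda_2)u\big)$ with $u$ in all three spaces. Thus $\dim\overline Z=\sum_i\dim U_i(\cP)-j(\cP)$.

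Let $c_i$ be the number of classes adjacent to $M_i$. Then $\dim U_i(\cP)$ equals $c_i-1$ if $i$ is shared, and $c_i-2$ otherwise. By (\ref{eqcount}),
\[
|E_0\setminus A|\ge |E_0|-\sum_{Y\in\cP}e(Y)=2(p-1)+\sum_{Y\in\cP}s(Y)-\sum_{i=1}^3\big(d(v_i)-1\big).
\]
There are $d(v_i)+1$ edges between $M_i$ and $V_0$, so
\[
\sum_{Y\in\cP} r(Y)=\sum_{Y\in\cP}s(Y)-\sum_{i=1}^3\big(d(v_i)+1-c_i\big).
\]
Together these give
\[
\dim\overline Z+|E_0\setminus A|\ge 2(p-1)+\sum_{Y\in\cP}r(Y)+h(\cP)-j(\cP),
\]
and the claim follows from (\ref{eqHall}).
\end{proof}

Fix a set $T\subseteq V(G)$ of even size and a vertex $w_0\in V_0$, and put $W=V(G)\setminus\{w_0,t_1,t_2,t_3\}$. We work in the commutative algebra
\[
\mathcal A=\mathbb F[\psi_w,\eps_w:w\in W]\,/\,(\psi_w^2,\eps_w^2:w\in W),
\]
with the convention $\psi_{w_0}=\eps_{w_0}=0$. As the characteristic is two, every linear form has square zero. Hence a product of linear forms is nonzero exactly when they are linearly independent. The unique monomial of highest degree is $\tau=\prod_{w\in W}\psi_w\eps_w$. We write
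\[
\sigma_w=1+\eps_w,\qquad \psi_{ab}=\psi_a+\psi_b,\qquad \eps_{ab}=\eps_a+\eps_b,
\]
and note that $\sigma_w^2=1$.

Call an element of $\mathcal A$ \emph{admissible} if it has the form
\begin{equation}\label{eqadm}
\prod_{w\in W}\sigma_w^{\,d_H(w)}\prod_{ab\in Q}\psi_{ab},
\end{equation}
where $H$ and $Q$ have the following properties:\\
(i) $H$ is a spanning subgraph of $G$ in which each $t_i$ has positive degree, and this degree is odd exactly when $t_i\in T$; and\\
(ii) $Q$ is a list of pairs from $W\cup\{w_0\}$, each pair lying in one component of $H$.

\begin{claim}\label{ClTop}
The monomial $\tau$ is a linear combination of admissible elements.
\end{claim}

\begin{proof}
For $f\in E_0$, take $\lambda_f$ from Claim~\ref{ClSpan}. For each edge $f\ne t_iv_i$ at $v_i$, put $\lambda_f=\lambda_i$. For every edge $f=ab$ of $G-\{t_1,t_2,t_3\}$, define
\[
g_f=\sigma_a\sigma_b\psi_{ab}+\lambda_f\sigma_a\sigma_b+\lambda_f .
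\]
The first two terms correspond to putting $f$ into $H$, and the last term to leaving it out. The element $g_f$ has no constant term, and its linear part is $\psi_{ab}+\lambda_f\eps_{ab}$.

Next fix $i$, and write $v=v_i$, $\lambda=\lambda_i$ and $N(t_i)=\{v,a,b\}$. Define
\[
\theta_i=\begin{cases}
\sigma_v\sigma_a\psi_{va}+\sigma_v\sigma_b\psi_{vb}+\sigma_a\sigma_b\psi_{ab}, & t_i\notin T,\\[1mm]
\lambda^{-1}\sigma_v\sigma_a\sigma_b\psi_{va}\psi_{ab}+\lambda(\sigma_v+\sigma_a+\sigma_b+\sigma_v\sigma_a\sigma_b), & t_i\in T.
\end{cases}
\]
Each term corresponds to joining $t_i$ to the vertices $w$ for which $\sigma_w$ occurs in it, and it respects (i) and (ii). Consequently,
\[
\Phi=\theta_1\theta_2\theta_3\prod_f g_f
\]
is a linear combination of admissible elements. We will show that $\Phi$ is a nonzero multiple of $\tau$.

The element $\theta_i$ has no constant or linear part. Its quadratic part is
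\[
q_i=\begin{cases}
\eps_{va}\psi_{ab}+\psi_{va}\eps_{ab}, & t_i\notin T,\\
\lambda^{-1}\psi_{va}\psi_{ab}+\lambda\eps_{va}\eps_{ab}, & t_i\in T.
\end{cases}
\]
There are $|E(G)|-9$ factors $g_f$, and $(|E(G)|-9)+6=2|W|$. So $\Phi$ is the product of $q_1q_2q_3$ and the linear parts of the $g_f$, and it is a scalar multiple of $\tau$.

The matching is induced, so the variables $\psi_v,\eps_v$ occur only in $q_i$ and in the factors of the edges $vz_1,\ldots,vz_m$, where $N(v)=\{t_i,z_1,\ldots,z_m\}$. Write $\phi_{xy}=\psi_{xy}+\lambda\eps_{xy}$. Since $\phi_{vz_l}=\phi_{vz_1}+\phi_{z_1z_l}$ and $\phi_{vz_1}^2=0$, we have
\[
q_i\prod_{l=1}^m\phi_{vz_l}=q_i\,\phi_{vz_1}\prod_{l=2}^m\phi_{z_1z_l}.
\]
For both forms of $q_i$, the coefficient of $\psi_v\eps_v$ in $q_i\phi_{vz_1}$ is $\psi_{ab}+\lambda\eps_{ab}=\phi_{ab}$. Hence the coefficient of $\psi_v\eps_v$ in the displayed product is $\phi_{ab}\phi_{z_1z_2}\cdots\phi_{z_1z_m}$, a product of $d(v_i)-1$ linear forms.

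Identify $(u,u')\in U\oplus U$ with $\sum_w(u_w\psi_w+u'_w\eps_w)$. This is an isomorphism onto the space of linear forms in the variables of $V_0\setminus\{w_0\}$. Under it, the $d(v_i)-1$ forms just found span $\{(u,\lambda_iu):u\in U_i\}$, and the linear part of $g_f$ is $(u_f,\lambda_fu_f)$ for $f\in E_0$. By Claim~\ref{ClSpan} and (\ref{eqcount}), all these forms together are a basis of $U\oplus U$. Their product is nonzero, and so $\Phi\ne0$.
\end{proof}

The elements $\prod_{w\in S}\sigma_w\prod_{w\in S'}\psi_w$ with $S,S'\subseteq W$ form a basis of $\mathcal A$. Since $\eps_w=1+\sigma_w$, the basis element with $S=T\cap W$ and $S'=W$ has coefficient $1$ in $\tau$. By Claim~\ref{ClTop}, it has a nonzero coefficient in some admissible element (\ref{eqadm}).

For this element, a vertex of $W$ has odd degree in $H$ exactly when it lies in $T$. The same holds for each $t_i$ by (i), and then for $w_0$ because $|T|$ is even. Moreover, $Q$ consists of $|W|$ pairs whose forms $\psi_{ab}$ are linearly independent. These pairs form a spanning tree on $W\cup\{w_0\}$, so $H$ is connected by (i) and (ii). As $T$ was arbitrary, $G$ is collapsible. \qed

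\subsection*{Proof of Theorem \ref{ThReduced}.}
\setcounter{claim}{0}

It is well known that the Petersen graph is reduced (see~\cite{Cat92}). Suppose that $G$ is another reduced graph with $\delta(G)\ge3$ and $s(G)\le3$, chosen with the least order $n$. By Lemma~\ref{LeSmall}, $s(G)=3$. Hence $\sum_v(4-d(v))=10$, and $G$ has at least ten cubic vertices. We prove four claims and then apply Theorem~\ref{ThCriterion}.

\begin{claim}\label{ClGirth}
The girth of $G$ is at least five.
\end{claim}

\begin{proof}
If a nonempty proper subset $X$ of $V(G)$ has $d(X)\le2$, then (\ref{eqsum}) gives $s(X)+s(V(G)\setminus X)\le3$. One side then induces $K_1$ or $K_2$, contradicting $\delta(G)\ge3$. So $G$ is 3-edge-connected.

Suppose that $abcda$ is a 4-cycle, and take $A,B$ from Lemma~\ref{LeFour}. By (\ref{eqsum}), $s(A)+s(B)=5$, so we may assume that $s(A)\le2$. Since $a$ and $c$ are nonadjacent and $a$ has a neighbor in $A$, we get $G[A]\cong K_{2,t}$ with $t\ge1$. This graph has at least three vertices of degree at most two. One of them differs from $a$ and $c$, and so has degree at most two in $G$, a contradiction.
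\end{proof}

In particular, two vertices have at most one common neighbor. The 5-cycle and the Petersen graph have diameter two. So every copy of either graph in $G$ is induced, and a vertex outside the copy has at most one neighbor in it.

\begin{claim}\label{ClSlack}
If $|X|\ge4$, then $s(X)\ge3$. If $6\le|X|<n$ and $s(X)=3$, then $G[X]$ is the Petersen graph.
\end{claim}

\begin{proof}
The first statement follows from Lemma~\ref{LeSmall} and Claim~\ref{ClGirth}. For the second, delete vertices of degree at most two from $G[X]$ one at a time, until five vertices remain or the minimum degree is at least three. By (\ref{eqsum}) and the first statement, $s$ stays equal to $3$, and each deleted vertex has degree exactly two when it is deleted. The remaining graph is a 5-cycle by Claim~\ref{ClGirth}, or the Petersen graph by the minimality of $n$. No other vertex has two neighbors in such a subgraph. Hence nothing was deleted, and $G[X]$ is the Petersen graph.
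\end{proof}

\begin{claim}\label{ClTriple}
There are pairwise nonadjacent cubic vertices $t_1,t_2,t_3$ such that\\
(a) at most one of the three pairs has a common neighbor; or\\
(b) all three have a common neighbor, and no Petersen subgraph contains all three.
\end{claim}

\begin{proof}
First suppose that no vertex has three cubic neighbors, and let $t_1$ be cubic. At most two cubic vertices are adjacent to $t_1$, and at most three are at distance two from it. So at least four cubic vertices are at distance at least three from $t_1$. Two of them are nonadjacent, and together with $t_1$ they satisfy (a).

Now let $c$ have three cubic neighbors $a_1,a_2,a_3$. They satisfy (b), unless they lie in a Petersen subgraph. In that case let $X$ be the vertex set of this subgraph. Then $X\ne V(G)$, and $X$ contains all neighbors of $a_1,a_2,a_3$. Exactly $2(n-10)$ edges have an end outside $X$. Thus the degrees of the vertices outside $X$ sum to $4(n-10)-d(X)$, and at least $d(X)$ of these vertices are cubic. If all of them were adjacent to $c$, then every edge leaving $X$ would be incident with $c$. This would give $s((V(G)\setminus X)\cup\{c\})=0$, contrary to Lemma~\ref{LeSmall}.

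So some cubic vertex $t\notin X$ is not adjacent to $c$. It has at most one neighbor in $X$, and such a neighbor is adjacent to at most one $a_i$. Therefore $t$ and two of $a_1,a_2,a_3$ satisfy (a).
\end{proof}

\begin{claim}\label{ClMatching}
There are vertices $v_1,v_2,v_3$ such that $t_1v_1,t_2v_2,t_3v_3$ form an induced matching.
\end{claim}

\begin{proof}
In both cases of Claim~\ref{ClTriple}, each $t_i$ has two neighbors that are adjacent to no other $t_l$. Let $L_i$ be a set of two such neighbors. By Claim~\ref{ClGirth}, the edges between $L_i$ and $L_l$ form a matching. We need an independent set with one vertex from each $L_i$. Suppose that there is none.

Take $x_1\in L_1$, and choose $x_2\in L_2$ and $x_3\in L_3$ nonadjacent to $x_1$. Then $x_2x_3\in E(G)$. Write $L_i=\{x_i,y_i\}$. Since $y_2x_3,x_2y_3\notin E(G)$, we must have $x_1y_2,x_1y_3\in E(G)$. Then $y_1y_2,y_1y_3\notin E(G)$, and also $y_2y_3\notin E(G)$ because $G$ has no triangle. So $\{y_1,y_2,y_3\}$ is independent, a contradiction.
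\end{proof}

We use the notation of Section~\ref{matchings} for this matching. Since $G$ is not collapsible, Theorem~\ref{ThCriterion} gives a connected partition $\cP$ of $V_0$ with
\begin{equation}\label{eqfail}
\sum_{Y\in\cP}r(Y)+h<j,
\end{equation}
where $h=h(\cP)$ and $j=j(\cP)$. Let $\cY$ be the set of classes adjacent to all of $M_1,M_2,M_3$. A vector in all three spaces $U_i(\cP)$ is supported on $\cY$ and has coordinate sum zero. Hence $j\le\max\{0,|\cY|-1\}$.

For a nonempty family $\cZ\subseteq\cY$, put $R(\cZ)=\sum_{Y\in\cZ}(r(Y)-1)$. Let $J(\cZ)$ consist of the vertices in the classes of $\cZ$ and their neighbors in $M_1\cup M_2\cup M_3$. Let $k(\cZ)$ be the number of indices $i$ with $|J(\cZ)\cap M_i|=1$. Then $J(\cZ)$ contains $6-k(\cZ)$ vertices and $3-k(\cZ)$ edges of the matching. The classes of $\cZ$ may also be joined to each other; let $m(\cZ)$ be the number of such edges. Counting gives
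\[
s(J(\cZ))=R(\cZ)+7-k(\cZ)-m(\cZ).
\]
Since $|J(\cZ)|\ge4$, Claim~\ref{ClSlack} yields
\begin{equation}\label{eqR}
R(\cZ)\ge k(\cZ)-4,\quad\text{with equality only if } s(J(\cZ))=3 .
\end{equation}

We first deal with the classes outside $\cY$. Let $Y\in\cP\setminus\cY$. Obtain $Y^+$ from $Y$ by adding, for each $i$ with $d_i(Y)\ge2$, the neighbors of $Y$ in $M_i$. Adding one vertex of $M_i$ changes $s$ by $2-d_i(Y)$, and adding both changes it by $3-d_i(Y)$. Hence
\[
r(Y)=s(Y^+)-|Y^+\setminus Y|.
\]
Suppose that $r(Y)<0$. Then $Y^+\ne Y$. As $G[Y]$ is connected, $G[Y^+]$ contains a cycle, and so $s(Y^+)\ge3$. It follows that $s(Y^+)=3$, $r(Y)=-1$ and, say, $Y^+=Y\cup M_1\cup M_2$. In particular $h\ge2$. We have $|Y|\ge2$ because $G$ has no triangle, so $G[Y^+]$ is the Petersen graph by Claim~\ref{ClSlack}.

Thus $Y$ is the only class adjacent to $t_1$ or $t_2$, and no other class outside $\cY$ has a negative value of $r$. If $\cY=\emptyset$, then the left side of (\ref{eqfail}) is positive and $j=0$. Otherwise $k(\cY)\ge2$, and by (\ref{eqR}) the left side of (\ref{eqfail}) is at least $(|\cY|-2)-1+2\ge j$. Both cases are impossible.

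So $r(Y)\ge0$ for all $Y\notin\cY$, and (\ref{eqfail}) shows that $\cY\ne\emptyset$. If the index $i$ is not shared, then each class in $\cY$ is adjacent to exactly one of $t_i$ and $v_i$. For such an index, let $\chi_i:\cY\to\{0,1\}$ take the value $1$ on the classes adjacent to $t_i$. Let $\rho$ be the rank of these functions together with the constant function $1$. This rank is the same over ${\rm GF}(2)$ and over $\mathbb F$. Every vector in all three spaces $U_i(\cP)$ is orthogonal to these functions, so $j\le|\cY|-\rho$. Now (\ref{eqfail}) and (\ref{eqR}) give
\begin{equation}\label{eqlast}
-4\le R(\cY)<-h-\rho .
\end{equation}

Partition $\cY$ into nonempty \emph{cells} according to the values of the functions $\chi_i$. There are at most $2^{\rho-1}$ cells. Each cell $\cZ$ has $k(\cZ)\ge3-h$, and hence $R(\cZ)\ge-1-h$. This contradicts (\ref{eqlast}) if $\rho=1$, and also if $(h,\rho)=(0,2)$. Since $h+\rho\le3$ by (\ref{eqlast}), two cases remain.

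\medskip\noindent{\bf Case 1.} $(h,\rho)=(1,2)$.

\smallskip
Let $1$ be the shared index. By (\ref{eqlast}), there are two cells, and each cell $\cZ$ has $R(\cZ)=-2$. By (\ref{eqR}), $k(\cZ)=2$ and $s(J(\cZ))=3$. Thus both $t_1$ and $v_1$ have neighbors in the classes of $\cZ$. As $G$ has no triangle, these classes contain at least two vertices in total, so $6\le|J(\cZ)|<n$. By Claim~\ref{ClSlack}, $J(\cZ)$ induces the Petersen graph. Hence both neighbors of $t_1$ in $V_0$ lie in the classes of $\cZ$. This cannot hold for both cells.

\medskip\noindent{\bf Case 2.} $(h,\rho)=(0,3)$.

\smallskip
By (\ref{eqlast}), there are four cells, and each cell $\cZ$ has $R(\cZ)=-1$ and $s(J(\cZ))=3$. The set $J(\cZ)$ contains exactly one vertex of each $M_i$. These three vertices are independent, so $J(\cZ)$ does not induce a 5-cycle, and therefore $|J(\cZ)|\ne5$. If $J(\cZ)$ contains some $t_i$, then $t_i$ has at most two neighbors in it. In that case it does not induce the Petersen graph, and Claim~\ref{ClSlack} gives $|J(\cZ)|=4$. In other words, every cell whose \emph{pattern} $(\chi_1,\chi_2,\chi_3)$ is nonzero consists of a single vertex.

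Since $\rho=3$, the four patterns are the solutions over ${\rm GF}(2)$ of one equation $\sum_{i\in I}\chi_i=\gamma$ with $I\ne\emptyset$. If $I\ne\{1,2,3\}$, then two nonzero patterns differ in exactly one coordinate. The corresponding vertices have two common neighbors, contrary to Claim~\ref{ClGirth}. So $I=\{1,2,3\}$.

If $\gamma=0$, then the patterns $110$, $101$ and $011$ show that the three pairs from $\{t_1,t_2,t_3\}$ have three distinct common neighbors. By Claim~\ref{ClGirth}, no vertex is then adjacent to all of $t_1,t_2,t_3$. If $\gamma=1$, then the patterns are $111$, $100$, $010$ and $001$. The first of the four corresponding vertices is adjacent to all of $t_1,t_2,t_3$. These four vertices and $M_1\cup M_2\cup M_3$ span a 3-regular subgraph of order ten and girth at least five, which is the Petersen graph. Either value of $\gamma$ contradicts Claim~\ref{ClTriple}.

This completes the proof of Theorem~\ref{ThReduced}. \qed

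\subsection*{Proof of Theorem \ref{ThMain}.}

Suppose that $G$ is not collapsible, and let $G'$ be its reduction. Then $G'$ is reduced and 3-edge-connected, and it has at least two vertices. So $\delta(G')\ge3$. Contraction does not increase $F$, and hence Lemma~\ref{LeSmall} gives $s(G')=F(G')\le3$. By Theorem~\ref{ThReduced}, $G'$ is the Petersen graph. \qed

\section{Structure of reduced graphs and of $c$-closures}\label{structure}

We first remove the degree condition from Theorem~\ref{ThReduced}. A graph is \emph{2-degenerate} if each of its nonempty subgraphs has a vertex of degree at most two.

\begin{theorem}\label{ThDeg}
Every reduced graph with $n$ vertices and at least $2n-5$ edges is 2-degenerate or the Petersen graph.
\end{theorem}

Next let $G$ be a 3-connected claw-$o$-heavy graph, and write $\clc(G)=L(H)$ with $H$ connected, simple and triangle-free. The \emph{core} $H_0$ of $G$ is the graph on the vertices of degree at least three in $H$, obtained by deleting the vertices of degree one in $H$ and suppressing those of degree two in $H$. A vertex of the reduction of $H_0$ is \emph{plain} if its preimage is a single vertex all of whose neighbors in $H$ have degree at least three.

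\begin{theorem}\label{ThHeavy}
Let $G$ be a 3-connected claw-$o$-heavy graph whose core $H_0$ satisfies $F(H_0)\le3$. Then $G$ is non-hamiltonian if and only if the reduction of $H_0$ is the Petersen graph and has no plain vertex.
\end{theorem}

Before proving these theorems we record two consequences. The first confirms the Matthews--Sumner conjecture, also for claw-$o$-heavy graphs, whenever the core is at most three edges short of two edge-disjoint spanning trees.

\begin{corollary}
Every 4-connected claw-$o$-heavy graph whose core $H_0$ satisfies $F(H_0)\le3$ is hamiltonian.
\end{corollary}

\begin{proof}
Otherwise the reduction of $H_0$ is the Petersen graph and has a vertex that is not plain. Let $X$ consist of the preimage of this vertex and its neighbors of degree at most two in $H$. Both $H[X]$ and $H-X$ contain an edge, and exactly three edges of $H$ leave $X$. These edges form a vertex cut of $L(H)=\clc(G)$, which is 4-connected, a contradiction.
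\end{proof}

The second gives a short proof of the theorems in~\cite{CL,ChL}, in a form that concludes collapsibility.

\begin{corollary}
A 3-edge-connected graph with at most 11 edge cuts of size three is collapsible, or its reduction is the Petersen graph.
\end{corollary}

\begin{proof}
If the reduction has $n\ge2$ vertices, then it has minimum degree at least three and at most 11 cubic vertices. So it has at least $\lceil(4n-11)/2\rceil=2n-5$ edges, and Theorem~\ref{ThReduced} applies.
\end{proof}

\subsection*{Proof of Theorem \ref{ThDeg}.}

Let $G$ be a reduced graph with $s(G)\le3$ that is not 2-degenerate. Delete vertices of degree at most two as long as possible. This does not increase $s$, so the remaining graph $P$ is the Petersen graph by Theorem~\ref{ThReduced}. Suppose that some vertex was deleted, and let $d$ be the last one. Since $s(P)=3$, the vertex $d$ has exactly two neighbors $a,c$ in $P$. They are nonadjacent, so they have a common neighbor $b$ in $P$.

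The graph $P$ is 3-edge-connected. Hence Lemma~\ref{LeFour} applies to $G[V(P)\cup\{d\}]$ and the cycle $abcda$. It shows that $\{ab,bc\}$ is an edge cut of $P$, a contradiction. So $G=P$. \qed

\subsection*{Proof of Theorem \ref{ThHeavy}.}

By Theorems~\ref{ThCa} and \ref{ThHN}, $G$ is hamiltonian if and only if $H$ has a dominating closed trail. Since $L(H)$ is 3-connected, every edge of $H$ has an end in $V(H_0)$. Moreover, $H_0$ is 3-edge-connected or a single vertex. Indeed, an edge cut of $H_0$ of size at most two would give an edge cut of $H$ of the same size with an edge on each side.

If $H_0$ is collapsible, then a spanning closed trail of $H_0$ gives a dominating closed trail of $H$. So by Theorem~\ref{ThMain} we may assume that the reduction of $H_0$ is the Petersen graph.

Suppose that it has a plain vertex, with preimage $\{u\}$. The Petersen graph minus a vertex is hamiltonian, so $H_0-u$ has a spanning closed trail by Theorem~\ref{ThCat}. All neighbors of $u$ in $H$ lie in $H_0-u$. Hence this trail gives a dominating closed trail of $H$.

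Finally suppose that there is no plain vertex, and that $C$ is a dominating closed trail of $H$. Then $C$ is not a single vertex, so it contains every vertex of $H_0$ that has a neighbor of degree at most two in $H$. Each of the ten preimages contains such a vertex or both ends of an edge of $H$. Thus $C$ meets all ten preimages. Contracting them turns $C$ into a spanning closed trail of the Petersen graph, that is, a Hamilton cycle of it. This is impossible, and the proof is complete. \qed

\begin{thebibliography}{99}
\small
\bibitem{Bj} A. Bj\"orklund, Determinant sums for undirected Hamiltonicity, SIAM J. Comput. 43 (2014) 280--299.
\bibitem{BM} J.A. Bondy, U.S.R. Murty, Graph Theory, Springer, 2008.
\bibitem{Ca} R. \v{C}ada, Degree conditions on induced claws, Discrete Math. 308 (2008) 5622--5631.
\bibitem{Cat87} P.A. Catlin, Supereulerian graphs, collapsible graphs, and four-cycles, Congr. Numer. 58 (1987) 233--246.
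\bibitem{Cat88} P.A. Catlin, A reduction method to find spanning Eulerian subgraphs, J. Graph Theory 12 (1988) 29--44.
\bibitem{Cat92} P.A. Catlin, Supereulerian graphs: a survey, J. Graph Theory 16 (1992) 177--196.
\bibitem{CHL} P.A. Catlin, Z.-Y. Han, H.-J. Lai, Graphs without spanning closed trails, Discrete Math. 160 (1996) 81--91.
\bibitem{CL} P.A. Catlin, H.-J. Lai, Supereulerian graphs and the Petersen graph, J. Combin. Theory Ser. B 66 (1996) 123--139.
\bibitem{Ch} Z.-H. Chen, Supereulerian graphs and the Petersen graph, J. Combin. Math. Combin. Comput. 9 (1991) 79--89.
\bibitem{ChL} Z.-H. Chen, H.-J. Lai, Supereulerian graphs and the Petersen graph, II, Ars Combin. 48 (1998) 271--282.
\bibitem{HN} F. Harary, C.St.J.A. Nash-Williams, On eulerian and hamiltonian graphs and line graphs, Canad. Math. Bull. 8 (1965) 701--709.
\bibitem{Ja} F. Jaeger, A note on sub-Eulerian graphs, J. Graph Theory 3 (1979) 91--93.
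\bibitem{KV} T. Kaiser, P. Vr\'ana, Hamilton cycles in 5-connected line graphs, European J. Combin. 33 (2012) 924--947.
\bibitem{LSY} H.-J. Lai, Y. Shao, H. Yan, An update on supereulerian graphs, WSEAS Trans. Math. 12 (2013) 926--940.
\bibitem{MS} M.M. Matthews, D.P. Sumner, Hamiltonian results in $K_{1,3}$-free graphs, J. Graph Theory 8 (1984) 139--146.
\bibitem{NW} C.St.J.A. Nash-Williams, Decomposition of finite graphs into forests, J. London Math. Soc. 39 (1964) 12.
\bibitem{Pe} H. Perfect, A generalization of Rado's theorem on independent transversals, Proc. Cambridge Philos. Soc. 66 (1969) 513--515.
\bibitem{Ra} R. Rado, A theorem on independence relations, Quart. J. Math. Oxford 13 (1942) 83--89.
\bibitem{Ry} Z. Ryj\'a\v{c}ek, On a closure concept in claw-free graphs, J. Combin. Theory Ser. B 70 (1997) 217--224.
\bibitem{SBZL} W. Shang, H. Broersma, S. Zhang, B. Li, Closures and heavy pairs for hamiltonicity, arXiv:2409.13491 (2024).
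\bibitem{Wh} W. Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, Discrete Comput. Geom. 4 (1989) 75--95.
\end{thebibliography}

\end{document}
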